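\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\G}{\mathcal{GW}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sca}[1]{\langle #1\rangle}

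\title[The Gersten--Witt Complex of an Order]{On the Gersten--Witt Complex of an Order with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the differentials of Gille's Gersten--Witt complex are given by a lattice formula for every finite algebra with involution over a noetherian ring that has a dualizing complex and in which $2$ is invertible. First proved this for Azumaya algebras over regular rings. The formula is then applied to orders that ramify tamely along a normal crossings divisor with $r$ branches in an equicharacteristic or unramified regular ring $R$ of any dimension. When $R$ is henselian, the Gersten--Witt complex of such an order is exact. When $R$ is semilocal, its cohomology vanishes above degree $r$, and this bound is attained for every $r\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a regular semilocal domain with $2\in R^\times$, let $K$ be its fraction field, let $(A,\sigma)$ be an Azumaya $R$-algebra with involution and let $\veps\in\{\pm1\}$. The Witt groups of $\veps$-hermitian forms over $A$ and over its fibres form the \emph{augmented Gersten--Witt complex}
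\[
\G_+(A):\quad 0\to W_\veps(A)\to W_\veps(A_K)\to\bigoplus_{\operatorname{ht}\fp=1}W_\veps(\fp)\to\bigoplus_{\operatorname{ht}\fp=2}W_\veps(\fp)\to\cdots,
\]
in which $W_\veps(A)$ has degree $-1$. The Gersten conjecture for Witt groups, which goes back to Pardon \cite{Pardon}, says that this complex is exact.

For $A=R$, Balmer and Walter \cite{BW} constructed the complex from triangulated categories with duality, and exactness for local rings containing a field was proved in \cite{BGPW}. Gille \cite{Gille1,Gille2} extended their construction to coherent algebras with involution over schemes with a dualizing complex. Bayer-Fluckiger, First and Parimala \cite{BFP} gave a second construction in the Azumaya case, with differentials defined by lattices, and proved exactness when $\dim R\leq2$. First \cite[Theorems~4.1, 8.1]{First} showed that the two constructions agree, and deduced exactness when $\dim R\leq 3$, the index of $A$ is at most $2$ and $\sigma$ is of the first kind. Gille and Panin \cite{GP} later proved exactness for all Azumaya algebras with involution over regular local rings that contain a field or are geometrically regular over a discrete valuation ring. Recently, Tursunbaev \cite{Tur} showed that $W(R)\to W(K)$ is injective for every $R$ as above.

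These comparison and exactness theorems concern algebras without ramification. A central simple $K$-algebra usually ramifies along a divisor, and then none of its $R$-orders is Azumaya. The purpose of this paper is to prove both kinds of theorem for such algebras. For the comparison, neither regularity nor separability turns out to be needed.

\begin{thm}\label{TH:A}
Let $R$ be any noetherian ring with a dualizing complex and $2\in R^\times$, and let $(A,\sigma)$ be any finite $R$-algebra with involution. Then Gille's Gersten--Witt complex of $(A,\sigma)$ is isomorphic to the complex whose differentials are the lattice residues \eqref{EQ:residue}. If $R$ is regular and $A$ is separable and projective over $R$, these are the residue maps of \cite{BFP}.
\end{thm}

To state the exactness theorem, return to a regular ring $R$. We say that $t_1,\dots,t_r\in R$ have \emph{normal crossings} if, for every maximal ideal $\fm$, those $t_i$ which lie in $\fm$ are part of a regular system of parameters of $R_\fm$. A finite projective $R$-algebra with involution $(A,\sigma)$ is called \emph{tame along $t_1,\dots,t_r$} if there are $\sigma$-stable ideals $P_1,\dots,P_r$ of $A$ and positive integers $n_1,\dots,n_r\in R^\times$ such that
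\begin{equation}\label{EQ:tame}
P_iP_j=P_jP_i,\qquad P_i^{n_i}=t_iA,
\end{equation}
and $A/(\fm A+\sum_{t_i\in\fm}P_i)$ is a separable $R/\fm$-algebra for every maximal ideal $\fm$. For $r=0$, these are the separable projective algebras treated in \cite{First}. A basic example with $r>0$ is the Clifford algebra of the form $\sca{t_1,\dots,t_r}$; see Example~\ref{EX:tame} for others. We shall use the following condition.
\begin{enumerate}[label=(U)]
\item\label{U} Either $R$ contains a field, or $R$ is an algebra over a discrete valuation ring $V_0$ of characteristic $0$, with perfect residue field and uniformizer $\pi$, and the elements of the set $\{\pi,t_1,\dots,t_r\}$ have normal crossings.
\end{enumerate}
Here $\pi$ may be one of the $t_i$, so $A$ is allowed to ramify along the special fibre.

\begin{thm}\label{TH:B}
Let $R$ be a regular semilocal domain with $2\in R^\times$, let $t_1,\dots,t_r\in R$ have normal crossings, and let $(A,\sigma)$ be tame along $t_1,\dots,t_r$.
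\begin{enumerate}[label=\textup{(\roman*)}]
\item If $R$ is henselian local, and either \ref{U} holds or $\dim R\leq 3$, then $\G_+(A)$ is exact.
\item If \ref{U} holds, then $\G_+(A)$ is exact in all degrees $i>r$. It is also exact in degree $0$ when $r\leq2$, and in degree $-1$ when $r\leq 1$.
\item For every $r\geq1$, there is an example, with $R$ essentially smooth over $\mathbb{C}$, in which $\G_+(A)$ is not exact in degree $r$. For $r=2$, exactness in degree $-1$ can fail as well.
\end{enumerate}
\end{thm}

Thus, under \ref{U}, if $A$ ramifies tamely along a regular divisor, then $W_\veps(A)$ is precisely the group of unramified classes in $W_\veps(A_K)$. The dimension, the index and the type of the involution are arbitrary. Part (i) also gives exactness of the complex of \cite{BFP,First} itself over certain rings that are not semilocal.

\begin{cor}\label{CR:C}
Let $R$ and $t_1,\dots,t_r$ be as in Theorem~\ref{TH:B}(i). Then $\G_+(A)$ is exact for every Azumaya algebra $A$ over $R[1/(t_1\cdots t_r)]$ with an orthogonal or symplectic involution.
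\end{cor}

We have not been able to remove \ref{U}, except for henselian rings of dimension at most $3$. In particular, Theorem~\ref{TH:B}(ii) does not contain the low-dimensional exactness results of \cite{BFP,First} for ramified rings of mixed characteristic. Its case $r=0$ is a semilocal form of the theorem of Gille and Panin; the new content lies in $r>0$.

Part (ii) follows Quillen's method \cite{Quillen}, in the quasi-finite form due to Gillet and Levine \cite{GL} that was also used in \cite{GP}. That method moves a cycle inside the strata of the divisor, so it gives nothing when the closed point is a stratum. For part (i), we instead contract the cycle to the closed point along a $\mathbb{G}_m$-action, and use proper base change to show that nothing is lost at infinity. The lattice formula provides the push-forwards and the residue computations needed in both arguments.

Section~\ref{sec:prelim} recalls Gille's construction, and Theorem~\ref{TH:A} is proved in Section~\ref{sec:lattices}. Section~\ref{sec:functoriality} deals with functoriality, and Section~\ref{sec:tame} with the structure of tame orders. The contraction is carried out in Section~\ref{sec:graded}. Parts (i), (ii) and (iii) of Theorem~\ref{TH:B} are proved in Sections~\ref{sec:hensel}, \ref{sec:semilocal} and \ref{sec:examples}, respectively.

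\subsection*{Notation}
\emph{The integer $2$ is invertible on all rings and schemes.} Base rings are commutative, involutions are linear over the base, and modules are right modules. The residue field at a point $x$ is $k(x)$. We fix $\veps\in\{\pm1\}$ and often omit it. The elements of a Gersten--Witt complex are called chains, and we speak of cycles and boundaries accordingly.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dualities}
Let $X$ be a noetherian scheme with a residual complex $(I,\delta)$ \cite[Chapter~VI]{RD}. This is a dualizing complex with $I^e=\bigoplus_{\mu(x)=e}I(x)$, where $I(x)$ is an injective hull of $k(x)$ and $\mu$ is a codimension function. Every dualizing complex is represented by a residual one. If $X$ is regular of finite dimension, we take for $I$ the Cousin complex $I_X$ of $\calO_X$.

Let $(A,\sigma)$ be a coherent $\calO_X$-algebra with involution. Let $\Omega$ be an invertible $\calO_X$-central $A$-bimodule with an involution, also written $\sigma$, such that $(a\omega b)^\sigma=b^\sigma\omega^\sigma a^\sigma$. Then $J=\Hom_{\calO_X}(\Omega,I)$ is a complex of $A$-bimodules with involution, and
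\[
DM=\Hom_A(M,J)=\Hom_{\calO_X}(M\otimes_A\Omega,I),
\]
made into a complex of right modules through $\sigma$, is a duality on bounded complexes of $A$-modules with coherent cohomology. Gille's duality is the case $\Omega=A$. In general, $D$ differs from it by the exact autoequivalence $-\otimes_A\Omega$.

For $x\in X$, let $W_\veps(x)$ be the Witt group of unimodular $J(x)$-valued $\veps$-hermitian forms on $A_x$-modules of finite length. By d\'evissage \cite[\S6]{QSS}, this group does not change if only semisimple modules are allowed.

\subsection{Gille's construction}\label{subsec:Gille}
Let $X$ be affine. Write $\calD_e$ for the derived category of those complexes as above whose support lies in $\{x:\mu(x)\geq e\}$. Localization identifies $\calD_e/\calD_{e+1}$ with the coproduct, over the points with $\mu(x)=e$, of the bounded derived categories of $A_x$-modules of finite length. This statement does not involve $\Omega$. The $e$-th shift $D_e$ of $D$ becomes the duality derived from $\Hom_A(-,J(x))$. Hence
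\begin{equation}\label{EQ:devissage}
W^e_\veps(\calD_e/\calD_{e+1})=\bigoplus_{\mu(x)=e}W_\veps(x),\qquad W^{e\pm1}_\veps(\calD_e/\calD_{e+1})=0;
\end{equation}
see \cite{Balmer2,BW,Gille1}, and \cite[\S4]{GP} for the sign conventions. Gille's complex has the groups on the left as its terms. Its differential is the connecting map of Balmer's localization sequence \cite{Balmer1}, followed by the projection to $\calD_{e+1}/\calD_{e+2}$. A duality-preserving exact functor that respects the filtrations induces a morphism of these complexes.

\subsection{Regular orders}\label{subsec:regular}
Let $R$ be regular of finite dimension. Suppose that $A$ is finite projective over $R$ and that $A^\vee=\Hom_R(A,R)$ is an invertible bimodule. Unless otherwise stated, we then take $\Omega=A^\vee$, so that $J=A\otimes I$ is an injective resolution of $A$. We call $A$ a \emph{regular order} if, in addition, all finite $A$-modules have finite projective dimension. In that case, $\calD_0$ is the derived category of finite projective $A$-modules with the usual duality $\Hom_A(-,A)$. Its Witt groups are denoted $W^n_\veps(A)$, and $W^0_\veps(A)=W_\veps(A)$ by \cite{Balmer2}.

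We write $\G(A)$ for the complex of \S\ref{subsec:Gille}, $\HH^i_\veps(A)$ for its cohomology, and $\G_+(A)$ for its augmentation by $W_\veps(A)$. As in \cite{BW,Gille1}, the filtration gives a convergent spectral sequence
\begin{equation}\label{EQ:ss}
E_2^{p,q}\Longrightarrow W^{p+q}_\veps(A),\qquad E_2^{p,2j}=\HH^p_{(-1)^j\veps}(A),\qquad E_2^{p,2j+1}=0,
\end{equation}
whose edge map is the augmentation.

\begin{lem}\label{LM:ss}
Let $A$ be a regular order over $R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\HH^i_{\pm}(A)=0$ for all $i\geq3$, then $W_\veps(A)\to\HH^0_\veps(A)$ is surjective. If moreover $\HH^2_\pm(A)=0$, then it is bijective.
\item If $\dim R\leq3$, then $\HH^1_\veps(A)$ is a quotient of $W^1_\veps(A)$, and $\HH^2_\veps(A)$ is isomorphic to the kernel of $W_{-\veps}(A)\to\HH^0_{-\veps}(A)$.
\item If $R$ is henselian local, then $W^n_\veps(A)=0$ for odd $n$.
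\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are read off from \eqref{EQ:ss}. In (iii), $A$ is semiperfect. Every bounded complex of finite projective modules is therefore homotopy equivalent to a minimal one, and homotopy equivalences between minimal complexes are isomorphisms. After averaging the form with its transpose, we can represent a class in $W_\veps^n(A)$ by a complex $M$ with a strictly symmetric isomorphism $M_i\cong M_{n-i}^*$. As $n$ is odd, the terms of homological degree less than $n/2$ form a Lagrangian.
\end{proof}

\section{The Differentials via Lattices}\label{sec:lattices}

Let $X,I,A,\sigma,\Omega$ be arbitrary as in Section~\ref{sec:prelim}. Let $y$ be a specialization of $x$ with $\mu(x)=e$ and $\mu(y)=e+1$, and write $\delta:J(x)\to J(y)$ for the corresponding component of the differential. Let $(N,f)$ be a unimodular $J(x)$-valued $\veps$-hermitian form on an $A_x$-module of finite length.

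A \emph{lattice} in $N$ is a finite $A_y$-submodule $U$ that generates $N$ over $A_x$. Put
\[
U^f=\{v\in N:\delta f(v,U)=0\}.
\]
Over $\calO_{X,y}$, the complex $DU$ has just two terms, $\Hom_A(U,J(x))$ and $\Hom_A(U,J(y))$, and $f$ identifies the first with $N$. The module $U\otimes_A\Omega$ has no nonzero submodule of finite length, so the differential of $DU$ is surjective by local duality. We get an exact sequence
\begin{equation}\label{EQ:dual-lattice}
0\to U^f\to N\to\Hom_A(U,J(y))\to0.
\end{equation}
In particular, $U^f\cong D_eU$ is finite, and it is a lattice. Call $U$ \emph{integral} if $U\subseteq U^f$. Such lattices exist, since $U\cap U^f$ is always integral. For an integral $U$, set
\begin{equation}\label{EQ:residue}
\partial_{x,y}[N,f]=[U^f/U,\ \delta\circ f]\in W_\veps(y).
\end{equation}

\begin{thm}\label{TH:comparison}
The form in \eqref{EQ:residue} is unimodular. Up to a sign that depends only on $e$, its class is the $y$-component of the image of $[N,f]$ under Gille's differential. The components at points that are not specializations of $x$ vanish.
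\end{thm}

\begin{proof}
Localizing at a point induces a morphism of Gille's complexes that is the obvious projection. This proves the last assertion and lets us assume that $X$ is local with closed point $y$.

Place $U$ in degree $0$. By \eqref{EQ:dual-lattice}, the inclusion $U\subseteq U^f$ defines a morphism $g:U\to D_eU$ whose localization at $x$ is $f$. It is $\veps$-symmetric, because a morphism between lattices is determined by its localization at $x$. Its cone is the finite length module $Q=U^f/U$, and we have the triangle
\[
U\xrightarrow{g}D_eU\xrightarrow{a}Q\xrightarrow{b}U[1].
\]
Hence $(U,g)$ represents $[N,f]$ in $W^e_\veps(\calD_e/\calD_{e+1})$. By the definition of the connecting map \cite[Theorem~2.6, Definitions~2.10, 5.16]{Balmer1}, the image of this class is represented by an isomorphism $h:Q\to D_{e+1}Q$ that satisfies $h\circ a=-D_{e+1}(b)$. Since $a$ is surjective on $\HH^0$, this equation determines $h$.

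We have $D_{e+1}Q=\Hom_A(Q,J(y))$. Up to a universal sign, $\HH^0(D_{e+1}(b))$ is the connecting homomorphism of the exact sequence of complexes
\[
0\to DQ\to D(U^f)\to DU\to0.
\]
An element $v\in U^f$ corresponds to the cocycle $f(v,-)|_U$ of $DU$. This cocycle lifts to $f(v,-)|_{U^f}$, whose differential is $\pm\delta f(v,-)\in\Hom_A(Q,J(y))$. Therefore $h=\pm\delta\circ f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:A}]
The first assertion is Theorem~\ref{TH:comparison}, since the signs can be absorbed by multiplying the terms by $\pm1$.

Suppose that $R$ is regular and $A$ is separable projective. The reduced trace, followed by the trace of the centre, identifies $A$ with $A^\vee$, so that $J=A\otimes I$. Localize at $y$, let $S$ be the quotient of $R$ by the prime $x$, and take $N$ to be an $A\otimes k(x)$-module. Then $f$ has values in $A\otimes\Hom(S,I(x))=A\otimes\Ext^e(k(x),R_x)$, and the kernel of $\delta$ on this module is $A\otimes\Ext^e(S,R)$. Thus $U^f$ is the dual lattice of \cite[\S2]{BFP}. The map $\Ext^e(\fm_S,R)\to\Ext^{e+1}(k(y),R)$ used there is a connecting homomorphism. Computed with the resolution $I$, it is the restriction of $\pm\delta$. So the two residue maps agree, up to the same kind of sign.
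\end{proof}

From now on, the differential is $\dd=\sum\partial_{x,y}$. The formula is local, so it defines a complex $\G(X)$ also when $X$ is not affine. For a closed subset $Z$, the chains at points of $Z$ form a subcomplex $\G_Z(X)$. Shifting $I$ only shifts $\G(X)$ and changes the sign of $\dd$; we ignore such signs.

\section{Functoriality}\label{sec:functoriality}

If $u$ is a unit at $x$, let $\sca{u}$ be the automorphism of $W_\veps(x)$ that multiplies a form by $u$. By d\'evissage, it depends only on the square class of $u$ in $k(x)$. It commutes with $\partial_{x,y}$ when $u$ is a unit at $y$.

A flat morphism $\rho:C\to X$ of regular affine schemes gives a quasi-isomorphism $\rho^*I_X\to I_C$ and respects codimension. It therefore induces a morphism of complexes $\rho^*:\G(X)\to\G(C)$, where $C$ carries $\rho^*A$. For such schemes, $\G$ turns filtered limits along \'etale maps into colimits, as one sees on residue fields.

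\subsection{Push-forward}
Let $q:Y\to X$ be of finite type, and equip $Y$ with $q^*A$, $q^*\Omega$ and the residual complex $q^!I$. For $w\in Y$ lying over $x$, we have $\mu(w)=\mu(x)-\operatorname{trdeg}k(w)/k(x)$. There is a trace $\Tr:q_*q^!I\to I$, which is a morphism of complexes if $q$ is proper \cite[VII.2.1]{RD}. If $k(w)/k(x)$ is finite, define $q_*:W_\veps(w)\to W_\veps(x)$ by restricting scalars and composing forms with $\Tr$. Otherwise, let $q_*=0$ on $W_\veps(w)$.

\begin{prp}\label{PR:push}
If $q$ is proper, then $q_*:\G(Y)\to\G(X)$ is a morphism of complexes. If $q$ is a closed immersion, then it identifies $\G(Y)$ with $\G_Y(X)$.
\end{prp}

\begin{proof}
The second assertion is d\'evissage. For the first, let $(N,f)$ be a form at $w$, put $x=q(w)$, and let $m$ be the transcendence degree of $k(w)/k(x)$. If $m\geq2$, then $q_*\dd$ and $\dd q_*$ both vanish on $[N,f]$.

Let $m=0$, and localize $X$ at an immediate specialization of $x$. The closure of $w$ is now proper and generically finite over a one-dimensional local domain, hence finite. Choose an integral lattice $U$ over a thickening of this closure on which $N$ lives. By duality for finite morphisms, the duals of $U$ with respect to $f$ and $\Tr\circ f$ are equal. The claim follows from \eqref{EQ:residue} and $\delta\Tr=\Tr\delta$.

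Let $m=1$. Only the component at $x$ can be nonzero, so we localize at $x$. The closure of $w$ is then a proper curve over $k(x)$, and we argue as in \cite{GHKS}. Choose a coherent $A$-submodule $\calU$ of the constant sheaf $N$ on this curve whose stalks at closed points are integral lattices. Then $q_*\dd[N,f]$ is represented by a form on $Q=\HH^0(\calU^f/\calU)$. The image $L$ of $\HH^0(\calU^f)$ in $Q$ is totally isotropic, because $\Tr\delta=\delta\Tr$ vanishes on $I(w)$. Write $h^i$ for the $A_x$-length of $\HH^i$. Grothendieck duality and \eqref{EQ:dual-lattice} give $h^i(\calU^f)=h^{1-i}(\calU)$. Hence
\[
\operatorname{length}Q=\chi(\calU^f)-\chi(\calU)=2\big(h^0(\calU^f)-h^0(\calU)\big)=2\operatorname{length}L.
\]
So $L$ is a Lagrangian, and $q_*\dd[N,f]=0=\dd q_*[N,f]$.
\end{proof}

\subsection{Relative curves}
In the next two lemmas, $X=\Spec R$ for a regular semilocal domain $R$, and $A$ is a regular order over $R$. Let $q:C\to X$ be smooth and affine of relative dimension $1$, with trivial relative canonical bundle. We fix an isomorphism $q^!I_X\cong I_C[1]$ and use it to define $q_*$ on $\G(C)$. For a closed subset $H\subseteq C$, let $\dd_H$ denote the part of $\dd$ that lands at points of $H$.

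\begin{lem}\label{LM:section}
Let $\Delta$ be a section of $q$ with local equation $s$. Let $\rho:C\to X_1$ be a flat morphism to a regular affine scheme such that $\iota=\rho\Delta$ is a filtered limit of \'etale morphisms. Suppose that $A=\iota^*A_1$ for a regular order $A_1$ on $X_1$, and that an isomorphism $\rho^*A_1\cong q^*A$ of algebras with involution is given, equal to the identity along $\Delta$. Then there is $u\in R^\times$ such that, for every $i$ and every $z\in\G^i(X_1)$,
\[
q_*\dd_\Delta(\sca{s}\rho^*z)=\pm\sca{u}\iota^*z.
\]
\end{lem}

\begin{proof}
Let $\delta_\Delta$ be the part of the differential of $I_C$ going from points outside $\Delta$ to points on $\Delta$. For $a\in I_{X_1}$, put $\kappa(a)=\delta_\Delta(s^{-1}\rho^*a)$. The map $\kappa$ anticommutes with the differentials. No generic point of a fibre of $\rho$ lies on $\Delta$, so $\delta_\Delta\rho^*=0$ and $s\kappa=0$. Thus $\kappa$ induces a map
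\[
I_X=\iota^*I_{X_1}\to\Hom(\calO_\Delta,I_C)[1],
\]
which sends $1$ to the generator $[1/s]$ of $\Ext^1(\calO_\Delta,\calO_C)$. Up to a sign in each degree, $\Tr\circ\kappa$ is therefore an endomorphism of $I_X$ that acts on $\HH^0$ by a unit $u$. A residual complex has no nonzero endomorphisms of degree $-1$, so $\Tr\circ\kappa=\pm u$.

Now let $(N,f)$ be a form at $x_1\in X_1$. The only points of $\Delta$ at which $\rho^*(N,f)$ and its multiples can have residues are the $\Delta(x)$ with $\iota(x)=x_1$. At such a point, $U=N\otimes\calO_{C,\Delta(x)}$ is a self-dual lattice for $\rho^*f$, since flat base change commutes with $D$. Its dual for $s\rho^*f$ is $s^{-1}U$. The residue form on $s^{-1}U/U\cong\iota^*N$ is thus $\kappa\circ f$, and the lemma follows.
\end{proof}

For a closed subscheme $B$ of a scheme $\bar Y$, let $\Pic(\bar Y,B)$ denote the group of line bundles on $\bar Y$ with a trivialization along $B$.

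\begin{lem}\label{LM:homotopy}
Let $Y\subseteq C$ be a closed subscheme, and let $Y\subseteq\bar Y$ be an open immersion into a proper $X$-scheme, with reduced complement $B$. Let $H$ be a Cartier divisor on $\bar Y$ that is supported in $Y$ and is divisible by $2$ in $\Pic(\bar Y,B)$. Let $\eta$ be a chain at points of $Y\setminus|H|$ whose boundary in $\G(C)$ is supported on $|H|$. Then $H$ has an equation $\varphi$ near $|H|$ for which
\[
q_*\dd_{|H|}(\eta-\sca{\varphi}\eta)
\]
is a boundary in $\G(X)$.
\end{lem}

\begin{proof}
Choose a line bundle $\mathcal M$, a trivialization $\tau$ of $\mathcal M|_B$, and an isomorphism $\mathcal M^{\otimes2}\cong\calO(H)$ that sends $\tau^2$ to the canonical section $1$. For a local generator $m$ of $\mathcal M$, write $1=\varphi_m m^2$. The $\varphi_m$ are local equations for $H$, and they differ by squares of units. So they define a chain $\sca{\varphi}\eta$ on $\bar Y$. The support of $H$ is proper and affine over $X$, hence semilocal, so a single $m$ suffices near $|H|$.

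Regard $\eta$ as a chain on $\bar Y$. At a point $y\notin|H|$, the component of $\dd(\eta-\sca{\varphi}\eta)$ is $(1-\sca{\varphi_m(y)})(\dd\eta)_y$. If $y\in Y$, then $(\dd\eta)_y=0$. If $y\in B$, then $\varphi_m(y)$ is a square. Hence $\dd(\eta-\sca\varphi\eta)$ is supported on $|H|$, and we apply Proposition~\ref{PR:push} to $\bar Y\to X$.
\end{proof}

\section{Tame Orders}\label{sec:tame}

\begin{example}\label{EX:tame}
(i) The Clifford algebra with generators $x_i$ and relations $x_i^2=t_i$, $x_ix_j=-x_jx_i$ is tame, with $P_i=x_iA$, for any involution satisfying $x_i^\sigma=\pm x_i$.

(ii) A hereditary order over a discrete valuation ring is tame if its residue algebra is separable and the $n$-th power of its radical is generated by a uniformizer for some invertible integer $n$.

(iii) Let $S=V[[x_1,\dots,x_d]]$, where $V$ is a field or a complete discrete valuation ring. Let $A$ be an Azumaya $S$-algebra with a $V$-linear involution such that $x_i^\sigma=\pm x_i$. Then $A$ is tame over $V[[x_1^2,\dots,x_d^2]]$ along the $x_i^2$. Here the fixed locus of $\sigma$ on the centre may have any codimension.
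\end{example}

Let $R$ be regular of finite dimension, let $t_1,\dots,t_r$ have normal crossings and let $n_i\in R^\times$. The ring $R'=R[y_1,\dots,y_r]/(y_i^{n_i}-t_i)$ is regular. It is graded by $\Gamma_0=\bigoplus_i\Z/n_i$, with $y_i$ in the degree $e_i$ given by the $i$-th generator. A \emph{cover} of $(A,\sigma)$ is a separable projective $R'$-algebra $E$, strongly graded by a finite abelian group $\Gamma\supseteq\Gamma_0$, with an involution that preserves the grading, such that $E_0=A$ as algebras with involution. Covers are an affine form of the familiar correspondence between orders and stacks \cite{RVdB,CI}. We refer to \cite{NvO} for strongly graded rings.

\begin{lem}\label{LM:cover}
$(A,\sigma)$ is tame along $t_1,\dots,t_r$ if and only if it has a cover for some choice of the $n_i$. In that case, $A$ is a regular order.
\end{lem}

\begin{proof}
Let $A$ be tame. By \eqref{EQ:tame}, the $P_i$ are commuting invertible ideals. For $a\in\Z^r$, the submodule $P^{-a}y^a$ of $A[1/(t_1\cdots t_r)]\otimes R'$ depends only on the class of $a$ in $\Gamma_0$. The sum $E$ of these submodules is a strongly $\Gamma_0$-graded $R'$-algebra with involution, with $E_0=A$ and $(y_iE)_0=P_i$. It is projective over $R$, hence over $R'$ by the Auslander--Buchsbaum formula. For a maximal ideal $\fm$ of $R$, the algebra $E/(\fm E+\sum_{t_i\in\fm}y_iE)$ is strongly graded by a group of invertible order, and its part of degree $0$ is separable. By Maschke's theorem, it is separable. So $E$ is separable at all closed points of $\Spec R'$, and it is a cover.

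Conversely, given a cover, the ideals $P_i=y_iE_{-e_i}$ satisfy \eqref{EQ:tame}. The separability condition holds because, over an algebraically closed field, the part of degree $0$ of a finite-dimensional graded semisimple algebra is semisimple.

Finally, $A$-modules are equivalent to graded $E$-modules. Finite $E$-modules have finite projective dimension, as $E$ is separable over a regular ring, and the same then holds in the graded category. The graded $E$-bimodule $\Hom_R(E,R)$ is invertible, since $R'$ is a Frobenius $R$-algebra and $E$ is a Frobenius $R'$-algebra. Its part of degree $0$, which is $A^\vee$, is therefore an invertible $A$-bimodule.
\end{proof}

It follows that tameness is preserved by localization, \'etale base change and henselization. We may discard those $t_i$ which are units. We may also add further elements $t_i$, with $n_i=1$, as long as normal crossings are preserved.

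\begin{lem}\label{LM:stratum}
Let $A$ be tame along $t_1,\dots,t_r$ and put $\bar R=R/t_1R$. Then $A/P_1$ is tame over $\bar R$ along $t_2,\dots,t_r$. Moreover, there is an $\bar R$-algebra with involution $A'$, tame along $t_2,\dots,t_r$, such that $\G_{V(t_1)}(A)\cong\G(A')[-1]$, compatibly with localization.
\end{lem}

\begin{proof}
Let $E$ be the cover constructed above. Then $\bar E=E/y_1E$ is a cover of $\bar A=A/P_1$. By d\'evissage, $\G_{V(t_1)}(A)$ can be computed with forms on $\bar A$-modules. These have values in
\[
\Hom_A(\bar A,J)=\Hom_R(\bar A\otimes_AA^\vee,I)=L\otimes_{\bar R}I_{\Spec\bar R}[-1],
\]
where $L=P_1^{n_1-1}/P_1^{n_1}\cong\bar E_{e_1}$ is the annihilator of $P_1$ in $A/t_1A$. Here we used that $\bar A\otimes_AA^\vee$ is projective over $\bar R$.

The progenerator $\bar A\oplus L$ carries a unimodular hyperbolic $L$-valued form. Let $A'$ be its endomorphism algebra with the adjoint involution. Hermitian Morita equivalence turns $L\otimes M$-valued forms over $\bar A$ into $A'\otimes M$-valued forms over $A'$, naturally in the $\bar R$-module $M$. So it respects \eqref{EQ:residue}. A cover of $A'$ is given by the algebra of $2\times2$ matrices over $\bar E$, with component of degree $g$ and involution
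\[
\begin{pmatrix}\bar E_g&\bar E_{g-e_1}\\ \bar E_{g+e_1}&\bar E_g\end{pmatrix},\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}d^\sigma&b^\sigma\\c^\sigma&a^\sigma\end{pmatrix}.\qedhere
\]
\end{proof}

The next lemma is a graded version of the equating step of Ojanguren and Panin \cite{OP}.

\begin{lem}\label{LM:rigid}
Let $(S,\mathfrak a)$ be a noetherian henselian pair and let $S'$ be a commutative $\Gamma$-graded $S$-algebra that is finite projective over $S$. Let $\mathfrak b\supseteq\mathfrak aS'$ be a graded ideal that is nilpotent modulo $\mathfrak aS'$. If $E$ and $F$ are graded separable projective $S'$-algebras with graded involutions, then every isomorphism $E/\mathfrak bE\to F/\mathfrak bF$ of graded algebras with involution lifts to such an isomorphism $E\to F$.
\end{lem}

\begin{proof}
Consider first lifting across a graded ideal of square zero. Choose a graded linear lift $g$. Its failure to be multiplicative is a Hochschild $2$-cocycle of degree $0$. By separability, this is the coboundary of a $1$-cochain, which can be replaced by its component of degree $0$. So we may take $g$ to be an algebra homomorphism. Then $g$ and $\sigma g\sigma$ differ by a derivation, and their average is a homomorphism that respects the involutions. It is bijective by Nakayama's lemma.

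This lets us lift the given isomorphism to one modulo $\mathfrak a$. It also shows that the affine $S$-scheme of isomorphisms $E\to F$ is smooth. A section of this scheme over $S/\mathfrak a$ therefore lifts to $S$.
\end{proof}

\section{Graded Orders}\label{sec:graded}

We use Karoubi's homotopy invariance theorem \cite{Karoubi}: if $A$ is a regular noetherian ring with involution, not necessarily commutative, in which $2$ is invertible, then $W^n_\veps(A)\to W^n_\veps(A[\lambda])$ is bijective for all $n$. It follows that $W^n_\veps(A_0)\cong W^n_\veps(A)$ whenever such an $A$ has a $\sigma$-stable grading $A=\bigoplus_{j\geq0}A_j$. Indeed, the homomorphism $A\to A[\lambda]$ given by $a\mapsto\lambda^{\deg a}a$ specializes to the identity at $\lambda=1$ and to the projection onto $A_0$ at $\lambda=0$. (This is the Swan--Weibel trick.)

\begin{prp}\label{PR:homotopy}
Let $A$ be a regular order over $R[t]$. Suppose that $A=\bigoplus_{j\geq0}A_j$ is a $\sigma$-stable grading of $R$-algebras and that $A_0$ is a regular order over $R$. Then $\HH^i(A_0)\cong\HH^i(A)$ for all $i$.
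\end{prp}

\begin{proof}
The functor $-\otimes_{A_0}A$ on complexes of projective modules preserves the duality and the codimension filtration, so it gives a morphism $\G(A_0)\to\G(A)$. Filter both complexes by the height of the underlying prime of $R$. It suffices to treat the graded piece belonging to one prime $\fp$, of height $e$, and we may localize $R$ at $\fp$.

By \eqref{EQ:devissage} and the localization sequence, this piece of $\G(A)$ is a complex in degrees $e$ and $e+1$ whose cohomology groups are the Witt groups $W^e$ and $W^{e+1}$ of $A$ with support over $V(\fp)$. The same holds for $A_0$, where the second term is zero. So we must show that $A_0\to A$ induces isomorphisms on Witt groups with support over $V(f_1,\dots,f_m)$, for $f_1,\dots,f_m\in R$. For $m=0$, this was noted above, and it holds for every localization of $R$. The general case follows by induction on $m$, using the five lemma and the localization sequence for inverting $f_m$.
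\end{proof}

The following is the main step in the proof of Theorem~\ref{TH:B}(i).

\begin{prp}\label{PR:contraction}
Let $V$ be a henselian regular local ring with residue field $k$. Grade $V[t_1,\dots,t_d]$ so that each $t_j$ has a positive degree $n_j$, and let $A^0$ be a graded regular order over it, with graded involution. Let $R$ be the henselization of $V[t_1,\dots,t_d]$ at the closed point $o$ of the zero section. If $i\geq1$ and $\HH^i(A^0)=0$, then $\HH^i(A^0\otimes R)=0$.
\end{prp}

\begin{proof}
Put $X_0=\Aff^d_V$ and $X=\Spec R$. A cycle $z$ of degree $i$ on $X$ has the form $\iota^*z_1$, where $\iota:X\to X_1$ is the map to an affine \'etale neighbourhood $X_1$ of $o$ and $z_1$ is a cycle on $X_1$. As $V$ is henselian, we can shrink $X_1$ so that $X_1\to X_0$ is an isomorphism over the zero section.

\smallskip
\noindent\emph{Step 1.}
Let $\alpha:X_0\times\Aff^1\to X_0$ be given by $t_j\mapsto\lambda^{n_j}t_j$. Put
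\[
C_1=(X_0\times\Aff^1)\times_{\alpha,X_0}X_1,\qquad C=C_1\times_{X_0}X,
\]
where the second product uses the projection $X_0\times\Aff^1\to X_0$. We obtain maps $q:C\to X$ and $\rho:C\to X_1$, and $C$ is \'etale over $X\times\Aff^1$. The map $\alpha$ sends both $\{o\}\times\Aff^1$ and $X_0\times\{0\}$ into the zero section. Consequently:
\begin{itemize}
\item the closed fibre of $q$ is $\Aff^1_k$;
\item the divisor $\lambda=0$ is a copy of $X_0$ in $C_1$, and a section $\Delta_0$ of $q$ in $C$.
\end{itemize}
The map $\iota$ gives a second section $\Delta$, on which $\lambda=1$ and $\rho\Delta=\iota$.

Where $\lambda\neq0$, the map $\rho$ is flat, and $a\mapsto\lambda^{\deg a}a$ identifies the two pull-backs of $A^0$. This identification is the identity along $\Delta$. So $z_1$ pulls back to a cycle on $C_1[1/\lambda]$. We regard it as a chain $\eta_1$ on $C_1$, and write $\eta$ for its pull-back to $C$. The boundary of $\eta$ is supported on $\Delta_0$.

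\smallskip
\noindent\emph{Step 2.}
By Zariski's main theorem, there is an open immersion $j:C\to\bar C$ with $\bar C$ finite over $\Proj^1_X$. Let $B$ be its complement. We claim that $H=\Delta-\Delta_0$ is divisible by $2$ in $\Pic(\bar C,B)$.

The group $\Pic(\bar C,B)$ is the first \'etale cohomology group of the sheaf of units that equal $1$ on $B$. Squaring is surjective on this sheaf, with kernel $j_!\mu_2$. Hence $\Pic(\bar C,B)/2$ embeds in $\HH^2(\bar C,j_!\mu_2)$. Since $X$ is henselian, proper base change \cite[XII.5.5]{SGA4} shows that this group does not change on restricting to the closed fibre. There, $j_!\mu_2$ is supported on the closure of $\Aff^1_k$. This closure is finite and birational over $\Proj^1_k$, hence equal to $\Proj^1_k$. The restriction of $H$ to it is the divisor of $(\lambda-1)/\lambda$, a function with value $1$ at infinity. So the class of $H$ vanishes, as claimed.

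\smallskip
\noindent\emph{Step 3.}
Apply Lemma~\ref{LM:homotopy} with $Y=C$. The function $\varphi$ is an equation for $\Delta$ near $\Delta$, and equals $v\lambda^{-1}$ near $\Delta_0$ for a unit $v$. By Lemma~\ref{LM:section}, applied to $C[1/\lambda]$, we find that
\begin{equation}\label{EQ:contraction}
\pm\sca{u}z+q_*\big(\dd\eta-\sca{v}\dd(\sca{\lambda}\eta)\big)
\end{equation}
is a boundary for some $u\in R^\times$.

The cycles $\dd\eta_1$ and $\dd(\sca\lambda\eta_1)$ have degree $i+1$ and lie in $\G_{\{\lambda=0\}}(C_1)\cong\G(A^0)[-1]$. By hypothesis, they are boundaries in this subcomplex. Pulling back, we see that $\dd\eta$ and $\dd(\sca\lambda\eta)$ are boundaries of chains on $\Delta_0$. Hence the second summand of \eqref{EQ:contraction} is a boundary. Therefore $\sca{u}z$ is a boundary, and so is $z$.
\end{proof}

\section{Henselian Rings}\label{sec:hensel}

If $R$ contains a field, we let $V_0$ denote its prime field. Otherwise, $V_0$ is as in \ref{U}.

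\begin{prp}\label{PR:hensel-smooth}
Theorem~\ref{TH:B}(i) holds under \ref{U} if $R$ is the henselization of a local ring of a smooth $V_0$-algebra.
\end{prp}

\begin{proof}
The residue field $k$ of $R$ is finitely generated over the perfect residue field of a point of $\Spec V_0$. Lift a separating transcendence basis to $R$, and then lift the remaining finite separable extension by Hensel's lemma. This gives a subring $V\subseteq R$ with residue field $k$, which is either a field or a henselian discrete valuation ring with uniformizer $\pi$.

After adding parameters and renumbering, $A$ is tame along a regular system of parameters, which is $t_1,\dots,t_d$ in the first case and $t_0=\pi,t_1,\dots,t_d$ in the second. The lifted transcendence basis and $t_1,\dots,t_d$ are \'etale coordinates over $V_0$. So $R$ is the henselization of $V[t_1,\dots,t_d]$ at the origin.

Let $E$ be a cover of $A$, and put $\bar E=E/(y_1,\dots,y_d)$. For $0\leq m\leq d$, let
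\[
A^{(m)}=\bar E[y_1,\dots,y_m]_0,
\]
where the subscript refers to the $\Gamma$-grading. By Lemma~\ref{LM:cover}, this is a regular order over $V[t_1,\dots,t_m]$. The algebras $E$ and $\bar E[y_1,\dots,y_d]\otimes_{V[t_1,\dots,t_d]}R$ agree modulo $(y_1,\dots,y_d)$. By Lemma~\ref{LM:rigid}, they are isomorphic, so $A\cong A^{(d)}\otimes R$.

Grading $A^{(m)}$ by the degree in $y_m$, we get $\HH^i(A^{(m)})\cong\HH^i(A^{(m-1)})$ from Proposition~\ref{PR:homotopy}. As $V$ is henselian of dimension at most $1$, Lemma~\ref{LM:ss} gives $\HH^i(A^{(0)})=0$ for $i\geq1$. So the same holds for $A^{(d)}$. Now grade $A^{(d)}$ by the total degree in $y_1,\dots,y_d$. Proposition~\ref{PR:contraction} gives $\HH^i(A)=0$ for $i\geq1$ and both signs, and Lemma~\ref{LM:ss}(i) finishes the proof.
\end{proof}

We pass to general rings through sheaf cohomology, following an idea of Panin \cite{Panin}. Two observations are needed.

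\begin{lem}\label{LM:Popescu}
In the situation of Theorem~\ref{TH:B}, assume \ref{U}. Then $R$ is a filtered colimit of semilocalizations $R_j$ of smooth $V_0$-algebras such that the $t_i$ and $A$ come from compatible data over the $R_j$ which again satisfy the hypotheses of the theorem and \ref{U}. If $R$ is henselian local, we may take the $R_j$ to be henselizations of local rings of smooth $V_0$-algebras instead.
\end{lem}

\begin{proof}
The map $V_0\to R$ is flat, and its fibres are regular algebras over perfect fields. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $R$ is a filtered colimit of smooth $V_0$-algebras. Semilocalize them at the contractions of the maximal ideals of $R$, and henselize if $R$ is henselian. The $t_i$ descend to some $R_j$. They have normal crossings there, together with $\pi$, because a linear relation in a cotangent space of $R_j$ would give one in a cotangent space of $R$. A cover of $A$ is given by finitely many data and equations, so it descends too, and Lemma~\ref{LM:cover} applies.
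\end{proof}

Next, let $X$ be an open subscheme of $\Spec R$, and let $\mathcal W$ be the Nisnevich sheaf on $X$ associated with $S\mapsto W_\veps(A\otimes S)$. The terms of $\G$ define Nisnevich sheaves on $X$. They are direct sums of sheaves pushed forward from points, and so they are acyclic. Hence, if $\G_+$ is exact over the henselized local rings of all \'etale $X$-schemes, then
\begin{equation}\label{EQ:Nis}
\HH^i(\G(X))=\HH^i_{\mathrm{Nis}}(X,\mathcal W).
\end{equation}
Witt groups commute with filtered colimits of rings. The right-hand side therefore commutes with filtered limits of schemes along affine maps, whether or not these maps are flat.

\begin{proof}[Proof of Theorem~\ref{TH:B}(i)]
Let $d=\dim R$. We may assume that $t_1,\dots,t_d$ is a regular system of parameters. Under \ref{U}, we choose it to include $\pi$ if $R$ does not contain a field.

\smallskip
\noindent\emph{Step 1: $d\leq3$.}
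We have $\HH^1(A)=0$ by Lemma~\ref{LM:ss}(ii) and (iii). For $d\geq2$, the group $\HH^d(A)$ is a quotient of $\HH^{d-1}(A')$, with $A'$ as in Lemma~\ref{LM:stratum}, so it vanishes by induction. By Lemma~\ref{LM:ss}(i), this settles $d\leq2$.

For $d=3$, it remains by Lemma~\ref{LM:ss} to show that $W_\pm(A)\to W_\pm(A_K)$ is injective. A class in the kernel vanishes over the discrete valuation ring $R_{(t_1)}$, by Lemma~\ref{LM:ss}(i). So its image in $W_\pm(A/P_1)$ is generically trivial, and hence trivial by the case $d=2$. A form representing the class is therefore hyperbolic modulo $\rad A$. Now a form is hyperbolic if and only if it has a skew-adjoint endomorphism with square $1$. Lift such an endomorphism from $A/\rad A$ to a skew-adjoint endomorphism $a$, and divide $a$ by a square root of $a^2$ in the finite $R$-algebra $R[a^2]$, which exists by Hensel's lemma. This shows that the form is hyperbolic over $A$.

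\smallskip
\noindent\emph{Step 2: $d\geq4$ and \ref{U} holds.}
We use induction on $d$. Write $R=\varinjlim R_j$ as in Lemma~\ref{LM:Popescu}, with $R_j$ henselian, and let $A_j$ be the corresponding orders. Let $X^\circ\subseteq\Spec R$ and $X_j^\circ\subseteq\Spec R_j$ be the complements of $V(t_1,\dots,t_d)$, so that $X^\circ=\varprojlim X_j^\circ$. Formula \eqref{EQ:Nis} holds for $X^\circ$ by induction, and for $X_j^\circ$ by Proposition~\ref{PR:hensel-smooth}. The removed subsets have codimension $d$, so for $i\leq d-2$,
\[
\HH^i(A)=\HH^i(\G(X^\circ))=\varinjlim\HH^i(\G(X_j^\circ))=\varinjlim\HH^i(A_j).
\]
By Proposition~\ref{PR:hensel-smooth}, it follows that $W_\pm(A)\to\HH^0_\pm(A)$ is bijective and that $\HH^i_\pm(A)=0$ for $1\leq i\leq d-2$.

The spectral sequence \eqref{EQ:ss} is thus concentrated in columns $0$, $d-1$ and $d$. Its edge maps are surjective, so it degenerates. The edge maps are also injective; in odd degrees this is Lemma~\ref{LM:ss}(iii). Hence columns $d-1$ and $d$ vanish.
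\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:C}]
Put $R_m=R[1/(t_1\cdots t_m)]$. We first show that $\HH^i(A_1\otimes R_m)=0$ for all $i\geq1$ and all tame $R$-orders $A_1$. For $m=0$, this is Theorem~\ref{TH:B}(i). For $m>0$, Lemma~\ref{LM:stratum} gives an exact sequence
\[
0\to\G(A_1'\otimes R_{m-1})[-1]\to\G(A_1\otimes R_{m-1})\to\G(A_1\otimes R_m)\to0
\]
with $A_1'$ tame over $R/t_mR$. This ring again satisfies our hypotheses, so the claim follows by induction on $m$. By Lemma~\ref{LM:ss}(i), $\G_+(A_1\otimes R_r)$ is exact.

Next, $\HH^2(R_m,\mu_2)$ is generated by symbols $(a,b)$ with $a,b\in R_m^\times$. For $m=0$, this is Merkurjev's theorem \cite{Merkurjev} for the residue field. For $m>0$, absolute purity \cite{Fujiwara} gives an exact sequence
\[
\HH^2(R_{m-1},\mu_2)\to\HH^2(R_m,\mu_2)\to\HH^1(R_{m-1}/t_mR_{m-1},\mu_2).
\]
The ring on the right is factorial and its units lift to $R_{m-1}$, so the last group consists of residues of symbols $(a,t_m)$. This gives the induction step.

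The Brauer class of $A$ is therefore a sum of symbols $(ut^\alpha,vt^\beta)$ with $u,v\in R^\times$ and $\alpha,\beta\in\{0,1\}^r$. Take all $n_i=2$. For each symbol, give the quaternion algebra $(u,v)_{R'}$ its standard involution, and place its two generators in degrees $\alpha$ and $\beta$. After inverting the $t_i$, its part of degree $0$ is $(ut^\alpha,vt^\beta)$. Tensor these algebras together, and then with the matrix algebra over $R'$ whose matrix units $e_{g,h}$, for $g,h\in\Gamma_0$, have degree $g-h$ and satisfy $e_{g,h}^\sigma=e_{-h,-g}$. The result is a cover of a tame order $A_1$, and $A_1\otimes R_r$ is Brauer equivalent to $A$. Both involutions are of the first kind and $\Pic R_r=0$. So hermitian Morita equivalence \cite[I.9]{Knus} identifies $\G_+(A)$ with $\G_+(A_1\otimes R_r)$, possibly after changing $\veps$.
\end{proof}

\section{Semilocal Rings}\label{sec:semilocal}

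\begin{proof}[Proof of Theorem~\ref{TH:B}(ii)]
The assertions about degrees $0$ and $-1$ follow from the first one by Lemma~\ref{LM:ss}(i). By Theorem~\ref{TH:B}(i), formula \eqref{EQ:Nis} holds for $R$ and for the rings $R_j$ of Lemma~\ref{LM:Popescu}. We may therefore assume that $X=\Spec R$ is a semilocalization of a smooth connected affine $V_0$-scheme $X_1$.

Number the $t_j$ so that $t_1,\dots,t_l$ are those different from $\pi$. After shrinking $X_1$, the order $A$ extends to a tame order on $X_1$ with a cover $E$, and the subschemes $D_\Lambda=V(t_j:j\in\Lambda)$, for $\Lambda\subseteq\{1,\dots,l\}$, are smooth over $V_0$. Let $z$ be a cycle of degree $i>r$ on $X$.

\smallskip
\noindent\emph{Step 1.}
We arrange that the closure of the support of $z$ in $X$ contains no generic point of a fibre of any $D_\Lambda\to\Spec V_0$. These generic points have codimension at most $r$, with one exception. If $V_0$ is not a field and $l=r$, then the generic points of $V(\pi,t_1,\dots,t_r)$ have codimension $r+1$. Let $\Sigma\subseteq X$ be the set of those points. They matter only when $i=r+1$.

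By repeated use of Lemma~\ref{LM:stratum}, we have $\G_{V(t_1,\dots,t_r)}(A)\cong\G(A')[-r]$, with $A'$ separable projective over $R/(t_1,\dots,t_r)$. The semilocalization of this ring at $\Sigma$ is regular of dimension $1$. For a separable projective algebra over a regular semilocal ring, the last differential is surjective \cite[Theorem~5.1]{BFP}. So we can remove the components of $z$ at $\Sigma$ by subtracting a boundary.

Shrink $X_1$ so that $z$ is a cycle on $X_1$, and let $Z\subseteq X_1$ be the closure of its support.

\smallskip
\noindent\emph{Step 2.}
Let $T\subseteq X\times_{V_0}X_1\times\mathbb{G}_m^l\times\Aff^1$ be defined by the equations
\[
t_j(x')=v_j^{n_j}t_j(x)\qquad(1\leq j\leq l),
\]
where $x$, $x'$ and $v$ are the first three coordinates. Let $q:T\to X$ and $\rho:T\to X_1$ be the projections. The map $X_1\times\mathbb{G}_m^l\to\Aff^l_{V_0}$ with components $v_j^{-n_j}t_j(x')$ is smooth, because the $D_\Lambda$ are smooth and the $n_j$ are invertible. Hence $q$ is smooth. It has the section $\Delta(x)=(x,x,1,0)$. Near $\Delta$, choose \'etale coordinates $s_1,\dots,s_m$ over $X$ that generate the ideal of $\Delta$. The factor $\Aff^1$ ensures that $m\geq1$.

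Let $x$ be a closed point of $X$ and put $\Lambda=\{j\leq l:t_j(x)=0\}$. The fibre $T_x$ is smooth over $D_\Lambda\otimes_{V_0}k(x)$. By Step~1, $\rho^{-1}(Z)$ is nowhere dense in $T_x$ near $\Delta(x)$, so a nonzero power series $g_x\in k(x)[[s_1,\dots,s_m]]$ vanishes on it. For a sufficiently fast increasing sequence $N_2,\dots,N_m$, each of the finitely many series $g_x(s_1,s_1^{N_2},\dots,s_1^{N_m})$ is nonzero. Let $C\subseteq T$ be defined near $\Delta$ by $s_j=s_1^{N_j}$ for $j\geq2$.

Then $C$ is a smooth curve over $X$ in which $\Delta$ has the equation $s_1$, and $Y=C\cap\rho^{-1}(Z)$ is quasi-finite over $X$ at the closed points of $\Delta$. Since $\rho\Delta$ is a localization, $\rho:C\to X_1$ is essentially smooth along $\Delta$. Shrink $C$ to an affine neighbourhood of $\Delta$ on which these properties hold everywhere.

\smallskip
\noindent\emph{Step 3.}
The substitution $y_j\mapsto v_jy_j$, for $j\leq l$, identifies the two pull-backs to $C$ of the graded ring $R'$. Under this identification, $\rho^*E$ and $q^*E$ agree along $\Delta$. Apply Lemma~\ref{LM:rigid} to the henselization of $C$ along $\Delta$. After replacing $C$ by an affine \'etale neighbourhood of $\Delta$, we get an isomorphism $\rho^*A\cong q^*A$ that is the identity along $\Delta$. We may still assume that $\Delta=V(s_1)$.

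By Zariski's main theorem, $Y$ is open in a finite $X$-scheme $\bar Y$. Let $B$ be its complement. The Cartier divisor $H=Y\cap\Delta$ of $Y$ is finite over $X$, so it is closed in $\bar Y$. As $\bar Y$ is semilocal, $\Pic(\bar Y,B)=0$. Apply Lemma~\ref{LM:homotopy} to the cycle $\eta=\rho^*z$. The resulting equation $\varphi$ is $s_1$ times a unit, and the restriction of this unit to $H$ lifts to $R^\times$. By Lemma~\ref{LM:section}, $\sca{u}z$ is a boundary for some $u\in R^\times$. Hence $z$ is a boundary.
\end{proof}

\section{Failure of Exactness}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{TH:B}(iii)]
Let $R$ be the semilocalization of $\mathbb{C}[u_1,\dots,u_r]$ at the points $(0,\dots,0)$ and $(1/r,\dots,1/r)$, and put
\[
t_i=u_i-(u_1^2+\dots+u_r^2).
\]
The $t_i$ vanish at both points, with Jacobian determinants $1$ and $-1$, so they have normal crossings. For each $i$, the curve $L_i=V(t_j:j\neq i)$ is irreducible: it is the line if $r=1$, and the smooth conic $c=(r-1)c^2+u_i^2$ otherwise. It passes through both closed points, and $t_i$ is a uniformizer at each of them.

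Let $A$ be the Clifford algebra of Example~\ref{EX:tame}(i), with $x_i^\sigma=(-1)^rx_i$. Let $\sigma_0$ be the involution with $x_i^{\sigma_0}=-x_i$. The bimodule $A^\vee$ is freely generated by the functional $\tau$ that takes the coefficient of $x_1\cdots x_r$, and we have $x_i\tau=(-1)^{r-1}\tau x_i$ and $\tau^{\sigma_0}=\pm\tau$. So for one choice of $\veps$, the complex $\G(A)$ is the complex of $(A,\sigma_0)$ with $\Omega=A$ and sign $+1$. Its forms are the symmetric $R$-bilinear forms $b$, with values in $I$, for which every $x_i$ is skew-adjoint.

At both closed points, $A/\rad A=\mathbb{C}$. The total dimension modulo $2$ is therefore a surjection $\G^r(A)\to\Z/2$. We show that it vanishes on boundaries.

Let $\fp$ be a prime of height $r-1$, let $S$ be the normalization of $R/\fp$, and let $(N,b)$ be a form on an $A\otimes k(\fp)$-module. By Proposition~\ref{PR:push}, its residues can be computed over the semilocal Dedekind domain $S$. There, $b$ is an ordinary symmetric bilinear form over $k(\fp)$, and the length of its residue at a closed point is congruent modulo $2$ to the valuation of $\det b$.

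Choose $i$ with $t_i\notin\fp$. Over an algebraic closure of $k(\fp)$, the two eigenspaces $N_\pm$ of $x_i$ are totally isotropic, so they have the same dimension $m$, and $\det x_i=(-t_i)^m$. The form $b(vx_i,v')$ is alternating and nondegenerate, so its determinant is a square. Hence $\det b$ equals $(-t_i)^m$ up to squares. The total dimension of $\dd[N,b]$ is thus congruent to
\[
m\sum_{\mathfrak n\in\operatorname{Max}S}v_{\mathfrak n}(t_i).
\]
If $t_j\notin\fp$ for some $j\neq i$, then $x_j$ interchanges $N_+$ and $N_-$. So $b(vx_j,v')$ is a nondegenerate alternating form on $N_+$, and $m$ is even. Otherwise, $\fp$ is the generic point of $L_i$, and the sum equals $2$. In both cases the total dimension is even, which proves $\HH^r_\veps(A)\neq0$.

For $r=2$, Lemma~\ref{LM:ss}(ii) now shows that $W_{-\veps}(A)\to W_{-\veps}(A_K)$ is not injective.
\end{proof}

We finish by showing that, in Theorem~\ref{TH:B}(i), the branches of the divisor must be defined over $R$. In particular, it is not enough for $A$ to be a regular order.

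\begin{example}
Let $a$ be a nonsquare in a field $k$, and let $R=k[[s,t]]$. Let $A$ be the Clifford algebra generated by $x$ and $y$ with $x^2=as$, $y^2=s$ and $xy+yx=2t$, and let $\sigma$ fix $x$ and $y$. Over $k(\sqrt a)$, the elements $x\pm\sqrt a\,y$ anticommute, and their squares $2as\pm2\sqrt a\,t$ form a regular system of parameters. So $A$ becomes tame over a finite \'etale extension of $R$, and it is a regular order.

The hermitian form $\sca{1,-a}$ is anisotropic over $A/\rad A=k$, so it is nonzero in $W_1(A)$. It becomes hyperbolic over $A_K$, because $x^\sigma x-ay^\sigma y=0$ and $x$ is invertible there. Thus $\G_+(A)$ is not exact.
\end{example}

\end{document}
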